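\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ca}{\mathrm{Cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title{Short proofs for the Widom factors of equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpan and Zinchenko showed that the $n$-th $L_2$ Widom factor of the equilibrium measure of a regular compact set $K\subset\bb R$ takes its least possible value $\sqrt2$ exactly when $K$ is the pre-image of $[-1,1]$ under a polynomial of degree $n$. We obtain this theorem, together with the lower bound itself, from Frostman's inequality and Fubini's theorem. The same argument works for every $0<p<\infty$ and every non-polar compact $K\subset\bb R$, and so it proves their conjecture on the sharp $L_p$ lower bound. We also deduce all parts of their theorem on the circular arc from one formula, which is derived directly from the orthogonality relations.
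\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\bb C$ be a non-polar compact set with logarithmic capacity $\ca(K)$ and equilibrium measure $\mu_K$. We write $\Om_K$ for the component of $\ol{\bb C}\bs K$ containing $\infty$, and call $K$ regular if $\Om_K$ is regular for the Dirichlet problem. The Green function is
\begin{align}\label{green}
g_K(z)=\int\log|z-x|\,d\mu_K(x)-\log\ca(K), \quad z\in\bb C.
\end{align}
For $0<p<\infty$ and $n\in\bb N$, the Widom factors of $\mu_K$ are
\begin{align}\label{W-def}
W_{p,n}(\mu_K)=\ca(K)^{-n}\min_P\|P\|_{L_p(\mu_K)},
\end{align}
where $P$ runs over the monic polynomials of degree $n$. The minimum exists by compactness, since $\supp(\mu_K)$ is infinite. A minimizer is called an extremal polynomial; for $p=2$ it is the monic orthogonal polynomial. Using the supremum norm $\|P\|_K$ instead gives $W_{\infty,n}(K)$ and the Chebyshev polynomial of $K$.

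For $K\subset\bb R$, Schiefermayr \cite{Sch08} proved that $W_{\infty,n}(K)\ge2$. Equality holds exactly when $K=Q^{-1}([-1,1])$ for a polynomial $Q$ of degree $n$, see \cite{Tot11,CSZ3}. (Pre-images are always taken in $\bb C$.) Alpan and Zinchenko found the $L_2$ analogs of both results. They proved $W_{2,n}(\mu_K)\ge\sqrt2$ in \cite{AZ1}, and in \cite[Theorem~4.4]{AZ2} they showed that for regular $K\subset\bb R$,
\begin{align}\label{AZ-sat}
W_{2,n}(\mu_K)=\sqrt2 \iff K=Q^{-1}([-1,1]) \text{ for some $Q$ of degree $n$.}
\end{align}
Their proof of necessity lifts the problem to the disc by the universal covering map of $\Om_K$. It uses the boundary values of this map and the Blaschke product of the covering group, and ends with an appeal to the characterization for $p=\infty$. Sufficiency comes from their invariance theorem for pull-back measures. They also conjectured \cite[Section~6, Problem~1]{AZ1} that for non-polar compact $K\subset\bb R$ and $1\le p<\infty$,
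\begin{align}\label{conj}
\big[W_{p,n}(\mu_K)\big]^p\ge\kappa_p:=\frac1\pi\int_0^\pi|2\cos\te|^p\,d\te
=\frac{2^p}{\sqrt\pi}\,\frac{\Gamma(\frac{p+1}2)}{\Gamma(\frac p2+1)}.
\end{align}
Note that $\kappa_2=2$.

We prove \eqref{AZ-sat} and \eqref{conj} at once, with none of these tools. The idea is to apply Frostman's inequality to all the polynomials $P-t$, $t\in\bb R$, and to average over $t$. This expresses the gap between the two sides of \eqref{conj} as the integral of a nonnegative function, and the case of equality can be read off. The characterization for $p=\infty$ comes out as a consequence.

Applying Frostman's inequality to the linear factors of $P$ itself is the method of \cite{Alp19} and \cite[Theorem~2.1]{AZ1}. The averaging over $t$ is in the spirit of Cartan's identity in value distribution theory \cite[Chapter~1]{Hay64}. The representation of $|x|^p$ by Green functions of intervals that we use is familiar from Freud weights and the Ullman distribution \cite[Section~IV.5]{ST97}. For $n=1$, \eqref{conj} follows from moment inequalities of Baernstein, Laugesen, and Pritsker \cite{BLP11} when $p\ge1$, and of Clark and Laugesen \cite{CL24} when $0<p\le2$. We are not aware of an earlier proof of \eqref{conj} for general $n$ and $p$.

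The other principal result of \cite{AZ2}, Theorem~5.1 there, gives the limit, the extreme values, and the monotonicity properties of $W_{2,n}(\mu_K)$ when $K$ is a circular arc. Its proof combines Widom's asymptotics \cite{Wid69}, the Szeg\H{o} mapping, and the inverse Geronimus relations, and treats even and odd degrees separately. We replace these steps by a direct derivation of the formula \eqref{arc}, from which every assertion is evident. The substitution $z^{1/2}+z^{-1/2}$ and the symmetric polynomials used for this go back to Delsarte and Genin \cite{DG86}, and were applied to arcs by Zhedanov \cite{Zhe98}. The expression in \eqref{arc} for the Verblunsky coefficients of odd index already occurs within the proof in \cite{AZ2}.

The paper is organized as follows. In Section~\ref{Sec:Sets}, we prove \eqref{AZ-sat} and \eqref{conj} and, for completeness, the counterpart of \eqref{AZ-sat} for sets in the plane. In Section~\ref{Sec:Arc}, we treat the circular arc. The two sections are independent.

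\section{Sets saturating the lower bounds}\label{Sec:Sets}

In this section we use only the following textbook facts \cite{Ran95}.
\begin{enumerate}[\rm (F1)]
\item $g_K\ge0$ on $\bb C$ (Frostman's inequality). By the minimum principle, $g_K>0$ on the unbounded component of $\bb C\bs\supp(\mu_K)$. If $K\subset\bb R$, this component is all of $\bb C\bs\supp(\mu_K)$.
\item $\supp(\mu_K)$ lies in $\pd\Om_K$ and has the same capacity as $K$. If $K$ is regular, then $g_K=0$ on $\pd\Om_K$, so $\supp(\mu_K)=\pd\Om_K$ by (F1). In particular, $\supp(\mu_K)=K$ for regular $K\subset\bb R$.
\item If $Q(z)=cz^n+\dots$ has degree $n$ and $E$ is compact, then $\ca(Q^{-1}(E))^n=\ca(E)/|c|$.
\item The interval $I=[-2,2]$ has capacity $1$ and $d\mu_I(t)=dt/(\pi\sqrt{4-t^2})$, so $\kappa_p=\int|t|^p\,d\mu_I(t)$. On $\bb R$ the function $g:=g_I$ is even and continuous, vanishes exactly on $I$, and grows logarithmically.
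\end{enumerate}
By (F2), the case $p=2$ of the next theorem contains \eqref{AZ-sat}.

\begin{theorem}\label{Thm:R}
Let $K\subset\bb R$ be a non-polar compact set, $0<p<\infty$, and $n\in\bb N$. Then $[W_{p,n}(\mu_K)]^p\ge\kappa_p$. Equality holds if and only if $\supp(\mu_K)=Q^{-1}([-1,1])$ for some polynomial $Q$ of degree $n$.
\end{theorem}

\begin{proof}
After a dilation we may assume $\ca(K)=1$. Put $L=\supp(\mu_K)$. Since $|\mathrm{Re}\,P|\le|P|$, the minimum in \eqref{W-def} may be taken over real monic polynomials $P$ of degree $n$. Fix such a $P$. Factoring $P-t$ and using \eqref{green} and (F1), we get
\begin{align}\label{G}
G(t):=\int\log|P(x)-t|\,d\mu_K(x)=\sum_{P(z)=t}g_K(z)\ge0,
\end{align}
where roots are counted with multiplicity. Consider the continuous nonnegative function
\begin{align*}
A(r)=\int g(rP(x))\,d\mu_K(x), \quad r>0.
\end{align*}
Insert $g(y)=\int\log|y-t|\,d\mu_I(t)$. The integrand is bounded above, so Fubini's theorem gives
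\begin{align}\label{A}
A(r)=\log r+\int G(t/r)\,d\mu_I(t).
\end{align}
Hence $A(r)\ge\log^+r=\max\{\log r,0\}$. In the model case $K=I$, $P(x)=x$ we have $A(r)=\log^+r$, by the definition of $A$ for $r\le1$ and by \eqref{A} for $r\ge1$.

Next, let $c_p=\int_0^\infty g(r)r^{-p-1}dr$, which is finite and positive. By scaling, $\int_0^\infty g(ry)r^{-p-1}dr=c_p|y|^p$ for all $y\in\bb R$. Set $y=P(x)$, integrate against $\mu_K$, and subtract the same identity for the model case. This yields
\begin{align}\label{key}
c_p\left(\int|P|^p\,d\mu_K-\kappa_p\right)=\int_0^\infty\big(A(r)-\log^+r\big)\frac{dr}{r^{p+1}}\ge0,
\end{align}
which proves the inequality. For the case of equality we show that
\begin{align}\label{equiv}
\int|P|^p\,d\mu_K=\kappa_p \iff A(1)=0 \iff L=P^{-1}(I).
\end{align}

If $\int|P|^p\,d\mu_K=\kappa_p$, then $A(1)=0$ by \eqref{key} and continuity.

If $A(1)=0$, then $g\circ P=0$ on $L$, so $L\subset P^{-1}(I)$. Moreover, $G=0$ a.e.\ on $I$ by \eqref{A}. On the other hand, by \eqref{G} and (F1), $G>0$ on $P(\bb C\bs L)$, which is an open set. This set therefore misses $I$, that is, $P^{-1}(I)\subset L$.

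If $L=P^{-1}(I)$, then $A(r)=0$ for $r\le1$. In particular $A(1)=0$, so again $G=0$ a.e.\ on $I$, and \eqref{A} gives $A(r)=\log r$ for $r\ge1$. Thus the right-hand side of \eqref{key} vanishes, and \eqref{equiv} is proved.

If equality holds in the theorem, apply \eqref{equiv} to a real extremal polynomial $P$ and take $Q=P/2$. Conversely, let $L=Q^{-1}([-1,1])$ with $Q(z)=cz^n+\dots$. Then $Q$ has real coefficients, since it is real on the infinite set $L\subset\bb R$, and $|c|=1/2$ by (F2) and (F3). So $P=Q/c$ is real and monic with $L=P^{-1}(I)$, and \eqref{equiv} gives equality.
\end{proof}

The link with the Chebyshev problem \cite[Corollary~4.5]{AZ2} is also contained in \eqref{equiv}.

\begin{corollary}
Let $K\subset\bb R$ be a regular compact set, $0<p<\infty$, and $n\in\bb N$. Then $W_{\infty,n}(K)=2$ if and only if $[W_{p,n}(\mu_K)]^p=\kappa_p$. In that case the Chebyshev polynomial of degree $n$ is extremal in $L_p(\mu_K)$.
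\end{corollary}

\begin{proof}
Let $\ca(K)=1$ and let $P$ be real and monic of degree $n$. Here $L=K$, so $A(1)=0$ means $\|P\|_K\le2$, while $K=P^{-1}(I)$ forces $\|P\|_K=2$. By \eqref{equiv}, we thus always have $\|P\|_K\ge2$, with equality if and only if $\int|P|^p\,d\mu_K=\kappa_p$. Since the Chebyshev polynomial of $K$ is real, the result follows.
\end{proof}

For sets in the plane only the value $t=0$ in \eqref{G} is needed. The following is \cite[Theorem~4.2]{AZ2}. We keep the use of Jensen's inequality from that paper, and replace its appeal to \cite{CSZ3} by the maximum principle.

\begin{theorem}
Let $K\subset\bb C$ be a regular compact set, $0<p<\infty$, and $n\in\bb N$. Then $W_{p,n}(\mu_K)\ge1$, with equality if and only if $\pd\Om_K=Q^{-1}(\pd\bb D)$ for some polynomial $Q$ of degree $n$. In that case $W_{q,kn}(\mu_K)=1$ for all $0<q<\infty$ and $k\in\bb N$.
\end{theorem}

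\begin{proof}
Let $\ca(K)=1$, let $P$ be extremal, and define $G$ by \eqref{G}. Jensen's inequality gives $\int|P|^p\,d\mu_K\ge e^{pG(0)}\ge1$. If equality holds throughout, then $|P|=1$ on $\supp(\mu_K)=\pd\Om_K$, and $G(0)=0$, so $P$ has no zeros in $\Om_K$. The maximum principle, applied to $1/P$ and to $P$, shows that $|P|>1$ on $\Om_K$ and $|P|<1$ off $\ol{\Om_K}$. Hence $\pd\Om_K=P^{-1}(\pd\bb D)$.

Conversely, if $\pd\Om_K=Q^{-1}(\pd\bb D)$ with $Q(z)=cz^n+\dots$, then $|c|=1$ by (F2) and (F3). So $(Q/c)^k$ is monic and has modulus $1$ on $\supp(\mu_K)$, whence $W_{q,kn}(\mu_K)=1$.
\end{proof}

\section{The equilibrium measure of a circular arc}\label{Sec:Arc}

For $0<\ga<\pi$, let $K_\ga=\{e^{i\te}:|\te-\pi|\le\ga\}$ and $a=\sin(\ga/2)$. It is classical (see \cite[Table~5.1]{Ran95} and \cite[Eq.~(9.7.13)]{Sim05}) that $\ca(K_\ga)=a$ and
\begin{align}\label{arc-mu}
d\mu_{K_\ga}=\frac{\sin(\te/2)}{\sqrt{a^2-\cos^2(\te/2)}}\,\frac{d\te}{2\pi}, \quad |\te-\pi|<\ga.
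\end{align}
Let $\Phi_n$ be the monic orthogonal polynomials of $\mu_{K_\ga}$, and let $\al_{n-1}=-\ol{\Phi_n(0)}$ be its Verblunsky coefficients. Assertions (i)--(iii) below make up \cite[Theorem~5.1]{AZ2}.

\begin{theorem}\label{Thm:Arc}
Define $\eta>0$ by $\tanh\eta=\cos(\ga/2)$. Then
\begin{align}\label{arc}
\big[W_{2,n}(\mu_{K_\ga})\big]^2=1-\al_{n-1}=1+\tanh(\eta)\tanh(n\eta), \quad n\in\bb N.
\end{align}
In particular:
\begin{enumerate}[\rm (i)]
\item $[W_{2,n}(\mu_{K_\ga})]^2$ is strictly increasing in $n$. Its infimum is $1+\cos^2(\ga/2)$, and its limit and supremum are $1+\cos(\ga/2)$.
\item For each $n\ge0$, $\al_n<0$ and $|\al_n|$ is strictly decreasing in $\ga$.
\item For each $n\ge1$, $W_{2,n}(\mu_{K_\ga})$ is strictly decreasing in $\ga$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\langle f,h\rangle=\int f\ol h\,d\mu_{K_\ga}$. The measure is invariant under conjugation, so inner products of real polynomials are real and each $\Phi_n$ has real coefficients. The substitution $\cos(\te/2)=a\cos\varphi$ turns \eqref{arc-mu} into $d\varphi/\pi$ on $[0,\pi]$.

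With $T_n(\cos\varphi)=\cos n\varphi$, set
\begin{align*}
F_n(z)=2a^nz^{n/2}\,T_n\Big(\frac{z^{1/2}+z^{-1/2}}{2a}\Big), \quad n\in\bb N.
\end{align*}
Since $T_n$ has the parity of $n$ and leading coefficient $2^{n-1}$, this is a real monic polynomial of degree $n$ with $F_n(0)=1$. On the arc, $F_n(e^{i\te})=2a^ne^{in\te/2}\cos n\varphi$. Taking real parts and using $\cos(m\te/2)=T_{|m|}(a\cos\varphi)$, we get
\begin{align}\label{F-orth}
\langle F_n,z^k\rangle=\frac{2a^n}{\pi}\int_0^\pi\cos(n\varphi)\,T_{|n-2k|}(a\cos\varphi)\,d\varphi
=\begin{cases}a^{2n},&k=0,\\ 0,&0<k<n,\end{cases}
\end{align}
because $T_m(a\cos\varphi)$ equals $a^m\cos m\varphi$ plus terms of lower frequency.

Let $\Phi_n^*(z)=z^n\Phi_n(1/z)$. Then $\langle\Phi_n^*,z^k\rangle=\langle z^{n-k},\Phi_n\rangle$, which is $0$ for $1\le k\le n$ and $\|\Phi_n\|^2$ for $k=0$. With $\la_n=1+\Phi_n(0)=1-\al_{n-1}$ we have
\begin{align}\label{split}
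\Phi_n+\Phi_n^*=\la_nF_n, \qquad z\Phi_n+\Phi_n^*=F_{n+1}.
\end{align}
Indeed, in the first identity both sides have the same coefficients of $1$ and $z^n$, and both are orthogonal to $z,\dots,z^{n-1}$. Their difference lies in the span of these powers and is orthogonal to it, so it is zero. The second identity follows in the same way with $n+1$ in place of $n$.

Pairing the first identity with $1$ and using \eqref{F-orth} gives $\|\Phi_n\|^2=\la_na^{2n}$, that is, $[W_{2,n}(\mu_{K_\ga})]^2=\la_n$. At $z=1$ the two left-hand sides in \eqref{split} coincide. Since $1/a=\cosh\eta$, we have $F_n(1)=2a^n\cosh(n\eta)$, and so
\begin{align*}
\la_n=\frac{F_{n+1}(1)}{F_n(1)}=\frac{\cosh((n+1)\eta)}{\cosh(\eta)\cosh(n\eta)}=1+\tanh(\eta)\tanh(n\eta).
\end{align*}
This is \eqref{arc}. Assertions (i)--(iii) follow because $\tanh$ increases strictly from $0$ to $1$ on $(0,\infty)$ and $\eta$ is strictly decreasing in $\ga$.
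\end{proof}

\end{document}
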